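\documentclass[pra]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\diag}{\mathrm{diag}\,}
\newcommand{\eop}{\hfill$\square$\medskip}

\begin{document}

\title{Stability windows and relaxation of solitons in lattices with a time-delayed nonlinearity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the focusing discrete nonlinear Schr\"odinger equation with coupling $C$ and a cubic term delayed by a time $\tau$. On a finite ring, the number of unstable eigenvalues of any unstaggered soliton is found exactly for every $\tau$. An on-site soliton of frequency $\mu$ first loses stability at a delay that tends to $\pi/(4C+|\mu|)$ as the ring grows. Narrow solitons regain stability in arbitrarily many further windows of $\tau$. On the infinite chain, we prove nonlinear asymptotic stability in all these windows. The theorem covers ground states of all but countably many norms, whatever their width. Finally, if $0<\tau(4C+P)\le1$, every solution of norm $P$ on the chain resolves, along subsequences of times, into stationary solitons and a remainder of vanishing amplitude. Breathers and freely moving solitons do not exist in that range.
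\end{abstract}

\maketitle

\textbf{A lattice whose nonlinearity responds with a delay conserves the norm of a wave but not its energy. A density oscillation of frequency $\omega>0$ is damped when $\sin\omega\tau>0$ and amplified when $\sin\omega\tau<0$. Since a lattice supports only a bounded band of frequencies, all its oscillations can be damped at once. We turn this observation into theorems for the full nonlinear equation. They give a formula for the critical delay, previously known from computations, and show that a longer delay can restore stability. They also show that the breathing and moving states seen in simulations at short delays are transients.}

\section{Introduction}

The phonons that dress an electron in a solid, and the resonators of an optical array, need a finite time to respond. A simple model of this effect is the time-delayed discrete nonlinear Schr\"odinger equation of de Moura \emph{et al.} \cite{moura}.

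Its solitons were studied numerically by Maluckov, Had\v{z}ievski and Malomed \cite{MHM}, on rings of about 100 sites. They found that on-site solitons are stable below a critical delay and unstable above it. For inter-site solitons, the delay reduced the growth rate without removing the instability. At short delays they also reported robust breathers and freely moving solitons.

The later work known to us is numerical too. It includes studies of spreading in disordered chains with a delay \cite{disorder} or with Debye relaxation \cite{caetano,mulansky}. For the Debye model, Ref.~\cite{mulansky} explained re-localization by a drift of the energy. Rigorous results concern $\tau=0$. Ground states of every norm exist \cite{weinstein}, and their spectral stability is treated in Ref.~\cite{SRK}, where nondegeneracy is assumed and site-centering is observed numerically. Maeda and Yoneda \cite{MY} proved asymptotic stability of very narrow solitons for nonlinearities of degree seven or higher. Their dispersive argument does not cover the cubic case.

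Our objective is to settle the stability problem of Ref.~\cite{MHM} analytically and to extend it to the infinite chain and to arbitrary initial data. Theorem 1 counts the unstable eigenvalues on a ring. Theorem 2 proves asymptotic stability on the chain, for $\ell^2$ perturbations, with no assumption on internal modes or band-edge resonances. Theorem 3 describes the relaxation of all solutions at short delays.

Several of the tools have a history. The stability chart of a single delayed oscillator is due to Hsu and Bhatt \cite{HB} (see also Ref.~\cite{matsunaga}), and counting crossings of the imaginary axis is a standard method \cite{CG}. Theorem 1 extends that chart to noncommuting matrices. Our energy estimates are frequency-domain arguments of the kind used in control theory \cite{MR}. The treatment of ground states adapts rearrangement \cite{LS} and positivity \cite{albert} in Fourier space.

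Section II introduces the model and two lemmas. Section III contains the theorems and their proofs, and Section IV concludes.

\section{The energy balance in lattices with the delayed nonlinearity}

We work on a ring of $N\ge3$ sites or on the chain $\mathbb Z$. With $(\Delta\psi)_n=\psi_{n+1}+\psi_{n-1}-2\psi_n$ and $C,\tau>0$, the model is
\begin{equation}
i\dot\psi=h(t)\psi,\qquad h(t)=-C\Delta-V(t),\qquad V(t)=\rho(t-\tau),\qquad \rho_n=|\psi_n|^2. \label{model}
\end{equation}
Sequences act as diagonal operators. We write $\|\cdot\|$ for the $\ell^2$ norm of sequences and for the Hilbert--Schmidt norm of density matrices and their perturbations. The norm $\|\cdot\|_2$ includes an $L^2$ integration over time. The letters $K$ and $c$ denote positive constants that may change from line to line.

The initial datum is a continuous $\ell^2$-valued history on $[-\tau,0]$. On each successive interval of length $\tau$, Eq.~(\ref{model}) is linear with a bounded Hermitian generator. Hence the solution is global, and $P=\|\psi(t)\|^2$ is constant for $t\ge0$. Stationary solitons $e^{-i\mu t}\phi$, with real $\phi\in\ell^2$, obey
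\begin{equation}
C\Delta\phi+\mu\phi+\phi^3=0. \label{stat}
\end{equation}
Put $R=\psi\psi^\dagger$, $j=\dot\rho$ and $H=C\sum_n|\psi_{n+1}-\psi_n|^2-\frac12\|\rho\|^2$. Differentiation gives
\begin{equation}
j_n=J_{n-1}-J_n,\qquad J_n=2C\,\mathrm{Im}\,R_{n+1,n},\qquad
\dot H=-\langle j(t),\rho(t)-\rho(t-\tau)\rangle. \label{balance}
\end{equation}
After integration in time, the energy loss is a quadratic form in $j$ with symbol $\sin(\omega\tau)/\omega$. This symbol changes sign, so we need to control the frequencies present in $j$.

To do so, we compare the solution with the flow in a frozen potential,
\[
R^t(s)=e^{-ish(t)}R(t)e^{ish(t)},\qquad j^t(s)=\partial_s\,\diag R^t(s).
\]
This comparison is used only for statements about $t\to\infty$. When using it, we replace $V(t)$ by $V(\tau)$ for $t<\tau$ and continue $\psi$ backwards with that potential. Then $0\le V\le P$, the functions $j$ and $\dot V$ are bounded on $\mathbb R$, and $\dot V(t)=j(t-\tau)$ for $t\ge2\tau$.

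\medskip\noindent\textbf{Lemma 1.} \emph{For all real $t$ and $s$,}
\[
\|j(t+s)-j^t(s)\|\le2\sqrt2\,CP\int_0^{|s|}(|s|-s')\,\|\dot V(t+s'\,\mathrm{sgn}\,s)\|\,ds'.
\]

\noindent\emph{Proof.} For a real sequence $v$,
\[
\|[v,R]\|^2=\sum_{m\ne n}(v_m-v_n)^2\rho_m\rho_n\le4\sum_nv_n^2\rho_n(P-\rho_n)\le P^2\|v\|^2.
\]
Duhamel's formula therefore bounds $\|R(t+s)-R^t(s)\|$ by $P\,|\int_0^s\|V(t+s')-V(t)\|ds'|$. By Eq.~(\ref{balance}), the map $R\mapsto j$ does not involve $V$ and has norm at most $2\sqrt2C$ on Hermitian matrices. \eop

\noindent\textbf{Lemma 2.} \emph{On the chain, suppose that $\int_0^\infty\|j\|^2dt<\infty$. Then $\|j(t)\|\to0$. If $t_k\to\infty$ and $n_k\in\mathbb Z$, every pointwise limit of $\psi_{\cdot+n_k}(t_k)$ has the form $e^{i\theta}\phi$, where $\phi$ is a real $\ell^2$ solution of Eq.~(\ref{stat}), possibly zero.}

\smallskip\noindent\emph{Proof.} The function $j$ is Lipschitz, so it tends to zero. By the Arzel\`a--Ascoli theorem, a subsequence of $\psi_{n+n_k}(t+t_k)$ converges for each $n$, locally uniformly in $t$. The limit $\Psi$ is an $\ell^2$ solution with time-independent density. Its current is independent of $n$ and summable, hence zero. Thus adjacent nonzero amplitudes have a real ratio. If $\Psi_n\equiv0$, the equation gives $\Psi_{n+1}=-\Psi_{n-1}$, and two adjacent zeros force $\Psi=0$. Therefore $\Psi=e^{i\theta(t)}\phi$ with $\phi$ real and constant. Substitution gives Eq.~(\ref{stat}). \eop

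\section{Stability and long-time dynamics of the solitons}

\subsection{The characteristic equation}

Let $\phi>0$ solve Eq.~(\ref{stat}) with $\mu<0$. Let $\Pi$ be the orthogonal projector onto $X=\phi^\perp$, and define
\[
L=-C\Delta-\mu-\phi^2,\qquad L_+=L-2\phi^2,\qquad B=2L^{1/2}\phi^2L^{1/2},\qquad \Omega=4C+|\mu|.
\]
The square root exists because
\begin{equation}
\langle\phi f,L\phi f\rangle=C\sum_n\phi_n\phi_{n+1}|f_{n+1}-f_n|^2. \label{gs}
\end{equation}
The kernel of $L$ is spanned by $\phi$, and on the chain its essential spectrum is $[|\mu|,\Omega]$. Hence $L\ge c$ on $X$. We also have
\begin{equation}
L^2+B\le\Omega^2. \label{top}
\end{equation}
Indeed, $L\le\Omega-\phi^2$ gives $L^2+B\le L^{1/2}(\Omega+\phi^2)L^{1/2}$. The last operator has the same norm as $(\Omega+\phi^2)^{1/2}L(\Omega+\phi^2)^{1/2}$, which is at most $\Omega^2-\phi^4$.

Write $\psi=z\phi+u$ with $u\in X$. At fixed norm, $w=\bar zu$ is a local coordinate modulo the overall phase. Its linearized equation is
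\begin{equation}
i\dot w=Lw-2\Pi\phi^2\,\re w(t-\tau). \label{lin}
\end{equation}
Setting $\re w=L^{1/2}x$ gives $\ddot x+L^2x=Bx(t-\tau)$. The characteristic operator on $X$ is therefore
\[
D(\lambda)=\lambda^2+L^2-e^{-\lambda\tau}B.
\]
The omitted norm and phase directions contribute only a double eigenvalue at zero. For a unit vector $x$,
\begin{equation}
\langle x,D(\lambda)x\rangle=\lambda^2+\alpha-\beta e^{-\lambda\tau},\qquad \alpha=\|Lx\|^2,\quad\beta=\langle x,Bx\rangle. \label{scalar}
\end{equation}

On a ring, $B$ is positive definite on $X$. Let $\gamma_i$ and $\Omega_i^2$, $1\le i\le N-1$, be the eigenvalues of $L^2-B$ and $L^2+B$ on $X$, in increasing order. Put $\omega_i=\sqrt{\max(\gamma_i,0)}$, so that $\omega_i<\Omega_i\le\Omega$. The number $n_0$ of negative $\gamma_i$ is the number of unstable eigenvalues at $\tau=0$.

\medskip\noindent\textbf{Theorem 1.} \emph{On a ring, for every $\tau>0$, the number of zeros of $\det D$ with $\re\lambda>0$, counted with multiplicity, is}
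\begin{equation}
n_0+2\,\#\{(i,k):\ k=0,1,\dots,\quad \tau\Omega_i>(2k+1)\pi,\quad \tau\omega_i<(2k+2)\pi\}. \label{count}
\end{equation}
\emph{Exactly $n_0$ of them are real. If $\gamma_1>0$ and $\sin\omega\tau>0$ on every interval $[\omega_i,\Omega_i]$, the soliton is exponentially stable, modulo phase, under perturbations that keep the norm. If $n_0>0$, or if $\sin\omega\tau<0$ somewhere on these intervals, it is nonlinearly unstable.}

\smallskip\noindent\emph{Proof.} For real $\lambda\ge0$, the matrix $D$ is Hermitian and $\partial_\lambda D=2\lambda+\tau e^{-\lambda\tau}B>0$. So the order of a real zero equals $\dim\ker D$, and the eigenvalues of $D$ increase strictly from $\gamma_i$ to $+\infty$. There are thus $n_0$ positive zeros. The multiplicity of $\lambda=0$ is the same for all $\tau>0$, so no zero passes through the origin.

Let $\lambda=\sigma+i\omega$ be a zero with $\sigma\ge0$. Applying Eq.~(\ref{scalar}) to a null vector gives
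\[
|\lambda|^2\le\alpha+\beta\le\Omega^2,\qquad 2\sigma\omega+\beta e^{-\sigma\tau}\sin\omega\tau=0.
\]
For $\tau<\pi/\Omega$ this forces $\omega=0$, so the count starts at $n_0$. It can change only through zeros $\pm i\omega$ with $\omega\tau=l\pi$, $l\ge1$. At such a point $D=L^2-(-1)^lB-\omega^2$. Hence $\omega$ is one of the $\Omega_i$ if $l$ is odd, and one of the $\omega_i$ if $l$ is even.

To find the direction of crossing, let $B_0>0$ be the compression of $B$ to $\ker D$, and shift $\lambda$ by $\xi$ and $\tau$ by $\vartheta$. The Schur complement of $D$ on this kernel is
\[
\xi\,[2i\omega+(-1)^l\tau B_0]+i(-1)^l\omega\vartheta B_0+O(|\xi|^2+\vartheta^2).
\]
The two coefficients commute, and the first is invertible. Each eigenvalue $\beta$ of $B_0$, with its multiplicity, therefore gives a zero with
\[
\re\xi=(-1)^{l+1}\frac{2\omega^2\beta}{4\omega^2+\tau^2\beta^2}\,\vartheta+o(\vartheta).
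\]
So a conjugate pair enters the right half-plane at each $\tau=(2k+1)\pi/\Omega_i$. A pair leaves it at each $\tau=(2k+2)\pi/\omega_i$ with $\omega_i>0$. Since $\omega_i<\Omega_i$, this proves Eq.~(\ref{count}).

Under the stability condition there is no zero with $\re\lambda\ge0$. Under the instability condition the count is positive. The nonlinear statements follow from the principle of linearized stability for retarded equations \cite{HVL}, applied in the coordinate $w$. \eop

The counting argument works for any two positive definite matrices in place of $L^2$ and $B$. In particular, it applies to the scalar function (\ref{scalar}).

\subsection{Inter-site solitons}

By Theorem 1, a soliton on a ring that is unstable at $\tau=0$ stays unstable at every delay. Moreover, $\partial_\tau D=\lambda e^{-\lambda\tau}B>0$ for $\lambda>0$. Together with $\partial_\lambda D>0$, this shows that each positive eigenvalue decreases strictly with $\tau$. This proves, for all delays, the behavior computed for unstable inter-site solitons in Ref.~\cite{MHM}.

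Conversely, a delay cannot create a positive real eigenvalue. The small one reported there for on-site solitons is therefore absent from the exact spectrum.

\subsection{On-site solitons}

The standard energy condition for stability at $\tau=0$ is
\begin{equation}
\langle v,L_+v\rangle\ge c\|v\|^2\quad\text{for all }v\in X. \label{G}
\end{equation}
Equivalently, the bottom $\omega_-^2$ of the spectrum of $L^2-B$ on $X$ is positive. We first verify this condition.

\medskip\noindent\textbf{Proposition.} \emph{(a) On the chain, for every $P>0$, there is a positive, even, site-centered minimizer of $H$ at norm $P$ for which $L_+$ is invertible. It satisfies (\ref{G}) for all but countably many $P$.}

\emph{(b) On the chain or on a ring with odd $N$, for every $\mu\le-4C$, there is a positive on-site soliton with $\omega_-^2\ge\mu^2-15C^2$.}

\smallskip\noindent\emph{Proof.} (a) Minimizers exist for every $P>0$. Up to a phase they are positive, solve Eq.~(\ref{stat}) with $\mu<0$, and have $L_+\ge0$ on $X$ \cite{weinstein,SRK}.

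Replace the Fourier transform of a minimizer by the symmetric decreasing rearrangement $f$ of its modulus on $[-\pi,\pi]$. This keeps the norm and does not raise the kinetic energy. For nonnegative functions on the circle, rearrangement does not decrease $\int f_1(f_2*f_3)$ \cite{baernstein}. By duality it does not decrease the $L^2$ norm of a convolution, and hence does not decrease $\sum|\phi_n|^4$. We obtain an even minimizer $\phi>0$ with transform $f\ge0$, so its maximum is at $n=0$. Since $\phi$ decays exponentially, $f$ is analytic, and therefore positive on $(-\pi,\pi)$. With convolutions normalized by $1/2\pi$,
\[
Af=f*f*f,\qquad A(k)=|\mu|+4C\sin^2(k/2).
\]

The function $G=f*f$ is symmetric decreasing on the circle. On odd functions, convolution with $G$ acts on $(0,\pi)$ as an operator $\mathcal G$ with the nonnegative symmetric kernel $[G(k-k')-G(k+k')]/2\pi$. Let $\Phi$ be the threefold convolution of $f1_{[-\pi,\pi]}$ on the real line. It is symmetric decreasing, and $\Phi(\pi)>0=\Phi(3\pi)$. On the line, $3f*f*(kf)=k\Phi$. Periodizing this identity gives
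\[
(A-3\mathcal G)(kf)=d(k),\qquad d(k)=2\pi[\Phi(2\pi-k)-\Phi(2\pi+k)]\ge0\quad(0<k<\pi),
\]
with $d>0$ near $\pi$.

Suppose $y$ is an odd eigenvector of $L_+$ with a nonpositive eigenvalue. Then $(A-3\mathcal G)|\hat y|\le0$. Pairing with $kf$ gives $\int_0^\pi d\,|\hat y|\le0$. So the analytic function $\hat y$ vanishes near $\pi$, which is impossible. Hence $L_+$ is positive definite on odd sequences.

Now suppose $L_+y=0$ with $y\ne0$ real and even. Since $\langle\phi,L_+\phi\rangle<0$, the vector $y$ is orthogonal to the positive ground state of $L_+$ and changes sign. Choose $m\ge0$ with $y_my_{m+1}\le0$ and $y_{m+1}\ne0$. On the odd extension of $y1_{n>m}$, the form of $L_+$ equals $2Cy_my_{m+1}\le0$, a contradiction. Thus $L_+$ is invertible.

The real solutions $(\mu,\phi)$ with invertible $L_+$ form countably many analytic arcs, by the implicit function theorem and separability. On these arcs $dP/d\mu=2\langle\phi,L_+^{-1}\phi\rangle$, and $P$ has countably many critical values. If (\ref{G}) fails for our minimizer, some nonzero $v\in X$ has $\Pi L_+v=0$, because the essential spectrum is positive. Then $v$ is proportional to $L_+^{-1}\phi$, so $P$ is one of these critical values.

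(b) Scale to $C=1$ and put $m=|\mu|$, $a=m+2$. Consider the compact convex set of even sequences with $\sqrt m\le\phi_0\le\sqrt a$ and $0\le\phi_n\le\sqrt a\,m^{-|n|}$. Because $m+1\le a-a/m^2$, it is invariant under the map
\[
\phi_0\mapsto(a-2\phi_1/\phi_0)^{1/2},\qquad \phi_n\mapsto\frac{\phi_{n-1}+\phi_{n+1}}{a-\phi_n^2}\quad(n\ne0).
\]
Schauder's theorem gives a fixed point, which is a positive solution of Eq.~(\ref{stat}). On sequences vanishing at $n=0$ we have $L\ge m-a/m^2$. By the min-max principle the same bound holds on $X$. Equation (\ref{gs}) bounds the operator norm of $B$, which equals that of $2\phi L\phi$, by $8a/m$. Hence $\omega_-^2\ge m^2-10a/m\ge m^2-15$. \eop

For a soliton on a ring satisfying (\ref{G}), Theorem 1 puts the first loss of stability exactly at $\tau_c=\pi/\Omega_{N-1}$. The number $\Omega_{N-1}$ is at least the top eigenvalue of $L$. Testing $L$ on the plane wave with wavenumber closest to $\pi$, and using Eq.~(\ref{top}), gives
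\begin{equation}
4C+|\mu|-\frac PN-\frac{\pi^2C}{N^2}\ \le\ \frac{\pi}{\tau_c}\ \le\ 4C+|\mu|. \label{tauc}
\end{equation}
For $C=0.8$ and $\mu=-1.02$, the large-$N$ value is $\tau_c\approx0.744$. The onset computed in Ref.~\cite{MHM} is $0.7$.

Theorem 1 also gives stability in each of the \emph{windows}
\begin{equation}
\frac{2k\pi}{\omega_-}<\tau<\frac{(2k+1)\pi}{4C+|\mu|},\qquad k=0,1,2,\dots \label{W}
\end{equation}
For the solitons of part (b), at least $|\mu|/(8C)-O(1)$ of them are nonempty, uniformly in $N$. For example, the soliton with $C=1$ and $\mu=-20$ is stable for $\tau$ in $(0,0.130)$, $(0.321,0.392)$ and $(0.641,0.654)$, and unstable at $\tau=0.2$ and $\tau=0.5$. So no single critical delay separates stability from instability in general. On a fixed ring the windows do end: the count (\ref{count}) is positive for all $\tau>\pi/\max_i(\Omega_i-\omega_i)$.

\subsection{Asymptotic stability on the infinite chain}

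On the chain the continuous spectrum stays on the imaginary axis, so the principle of linearized stability does not apply.

\medskip\noindent\textbf{Theorem 2.} \emph{Let a positive soliton $\phi$ on the chain satisfy (\ref{G}), and let $\tau$ lie in a window (\ref{W}). Suppose the history stays within a sufficiently small $\ell^2$ distance $\epsilon$ of the orbit $\{e^{i\theta}\phi\}$. Then $\psi(t)$ stays within $K\epsilon$ of the orbit for all $t\ge0$, and $\int_0^\infty\|\dot\rho\|^2dt\le K\epsilon^2$. Moreover, there are a stationary soliton $\phi^+$ with $\|\phi^+-\phi\|\le K\epsilon$ and a phase $\theta(t)$ such that}
\[
e^{-i\theta(t)}\psi_n(t)\to\phi_n^+\quad\text{\emph{for every $n$, as $t\to\infty$.}}
\]

In particular, ground states of all but countably many norms are asymptotically stable for $0<\tau<\pi/(4C+|\mu|)$.

We work with $r=R-\phi\phi^T$ and $\eta=\diag r$. They satisfy
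\begin{equation}
\dot r+i[L,r]-i[\eta(t-\tau),\phi\phi^T]=F, \label{forced}
\end{equation}
with $F=i[\eta(t-\tau),r]$. We split $r=w\phi^T+\phi w^\dagger+S$, where $w\in X$ and $S$ commutes with $\Pi$. For a solution of Eq.~(\ref{model}), $w=\bar zu$ and $S=(|z|^2-1)\phi\phi^T+uu^\dagger$.

The spectrum of $L$ on $X$ lies in $[\omega_-,\Omega]$. The beats of small waves with the soliton and with each other thus have frequencies in
\[
\Sigma=\{\omega_-\le|\omega|\le\Omega\}\cup\{|\omega|\le\Omega-\omega_-\}.
\]
Condition (\ref{W}) implies $\tau(\Omega-\omega_-)<\pi$, so $\sin(\omega\tau)/\omega>0$ on both parts of $\Sigma$. Choose a smooth even function $q(\omega)$ that vanishes near $\Sigma$, with $1-q$ compactly supported in the set where $\sin(\omega\tau)/\omega>0$. Let $Q$ be the corresponding Fourier multiplier in time. Then $Qf=f-g*f$ with a Schwartz kernel $g$. Finally, put
\[
I(t)=\int_0^t\langle\dot\eta(t'),\eta(t')-\eta(t'-\tau)\rangle\,dt'.
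\]

\noindent\textbf{Lemma 3.} \emph{Let $r$ be a Hermitian solution of Eq.~(\ref{forced}) that vanishes for $t\le0$, with an arbitrary compactly supported $F\in L^2$. If $I(t)\le M$ for all $t$, then}
\[
\tau^{-1}\sup_t|I(t)|\le\|\dot\eta\|_2^2\le K(M+\|QF\|_2^2).
\]
\emph{If $r$ is bounded, then $\|Qr\|_2\le K\|QF\|_2$. The constant $K$ does not depend on $F$ or its support.}

\smallskip\noindent\emph{Proof.} The Laplace transform of Eq.~(\ref{forced}) has the form $\mathcal D(\lambda)\hat r=\hat F$, and $\mathcal D$ is block triangular in the variables $(w,\bar w;S)$. The block acting on $S$ is $\lambda+i[L,\cdot\,]$, which is invertible outside $i\Sigma$. The other diagonal block comes from Eq.~(\ref{lin}) and is invertible whenever $D(\lambda)$ is.

The pairs $(\alpha,\beta)$ in Eq.~(\ref{scalar}) lie in the compact triangle $\omega_-^2\le\alpha-\beta\le\alpha+\beta\le\Omega^2$. On this triangle, the function (\ref{scalar}) has no zero with $\re\lambda>0$, by the scalar case of Eq.~(\ref{count}); the case $\beta=0$ is trivial. It has no zero $i\omega\notin i\Sigma$ either, since $|\alpha-\omega^2|>\beta$ there. For these $\lambda$ the closure of the numerical range of $D(\lambda)$ avoids zero, so $D(\lambda)$ is invertible. Also $\mathcal D=\lambda+O(1)$ for $\re\lambda\ge0$. Hence $\mathcal D^{-1}=O(1/(1+|\lambda|))$ on every closed subset of that half-plane disjoint from $i\Sigma$.

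By the Paley--Wiener theorem, $e^{-\sigma t}r$ and $e^{-\sigma t}\dot r$ are in $L^2$ for every $\sigma>0$. Integration by parts and Plancherel's theorem give, with $\lambda=\sigma+i\omega$,
\[
M\ge2\sigma\int_0^\infty e^{-2\sigma t}I\,dt=\frac1{2\pi}\int\re\Big(\frac{1-e^{-\lambda\tau}}{\lambda}\Big)\,\|\lambda\hat\eta\|^2\,d\omega.
\]
For small $\sigma$, the real part in the integrand is at least $c-Kq(\omega)^2$. On the support of $q$ we have $(1+|\lambda|)\|\hat r\|\le K\|\hat F\|$, uniformly in $\sigma$. Therefore
\[
c\|e^{-\sigma t}\dot\eta\|_2^2\le M+K\|Q(e^{-\sigma t}F)\|_2^2,\qquad
\|Q(e^{-\sigma t}r)\|_2\le K\|Q(e^{-\sigma t}F)\|_2.
\]
Let $\sigma\to0$ and use Fatou's lemma. The bound on $|I|$ is the Cauchy--Schwarz inequality. \eop

\noindent\emph{Proof of Theorem 2.} Let $\zeta(t)$ equal $0$ for $t\le0$, $t$ on $[0,1]$, and $1$ for $t\ge1$. By (\ref{G}),
\[
E(w)=\langle w,Lw\rangle-2\|\phi\,\re w\|^2\ge c\|w\|^2.
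\]

\emph{Step 1: the linear flow is bounded.} Let $w$ solve Eq.~(\ref{lin}) with a history of size $\delta$. Then $r=\zeta(w\phi^T+\phi w^\dagger)$ solves Eq.~(\ref{forced}) with $F=O(\delta)$ supported in $[0,1+\tau]$. After that interval, Eq.~(\ref{lin}) gives $\dot E=-\dot I$. Thus $I+E=O(\delta^2)$ at all times, and $I\le K\delta^2$. Lemma 3 gives $|I|\le K\delta^2$, so $\|w(t)\|\le K\delta$.

\emph{Step 2: continuation by the linear flow.} Return to the nonlinear solution. By Gronwall's inequality, $r$ and $u$ are $O(\epsilon)$ on $[-\tau,1+\tau]$. Suppose $\|u\|\le\delta$ on $[0,T]$, where $T>1+\tau$ and $\epsilon\le\delta\ll1$, and put $\nu=\epsilon+\delta^2$. Conservation of the norm gives $|z|^2-1=O(\nu)$ and $S=O(\nu)$ on $[0,T]$. All constants below are independent of $T$, $\epsilon$ and $\delta$.

We modify $r$ at both ends and keep the same notation. For $t\le T$, multiply it by $\zeta(t)$. For $t\ge T$, define it by
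\[
S(t)=[1-\zeta(t-T)]S(T),\qquad i\dot w=Lw-\Pi\phi\,\eta(t-\tau),\qquad \eta=2\phi\,\re w+\diag S.
\]
After time $T+1+\tau$ this is Eq.~(\ref{lin}). Step 1 then gives $\|r(t)\|\le K\delta$ for all $t$. The modified $r$ solves Eq.~(\ref{forced}) with
\[
F=i[v,r]+F_1,\qquad v(t)=[1-\zeta(t-T)]\,\eta(t-\tau),
\]
where $F_1=O(\nu)$ is supported in $[0,1+\tau]\cup[T,T+1]$.

On $[1+\tau,T]$, the quantity $\langle u,Lu\rangle-\frac12\|\eta\|^2$ differs from $H$ by a constant, so its derivative is $-\dot I$. It equals $E(w)+O(\delta\nu)$, and it is $O(\epsilon^2)$ at $t=1+\tau$, as is $I$. For $t>T$ we have $\dot E=\langle2\phi\,\re\dot w,\ \eta(t-\tau)-2\phi\,\re w\rangle$. So $\dot E+\dot I$ is $O(\delta\nu)$ on $[T,T+1]$ and zero afterwards. Consequently
\begin{equation}
I(t)+E(w(t))=O(\delta\nu)\quad\text{for all }t\ge0. \label{IE}
\end{equation}

\emph{Step 3: orbital stability.} We use the identity
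\[
Q[v,r](t)=[v(t),Qr(t)]+\int g(s)\,[v(t)-v(t-s),\,r(t-s)]\,ds.
\]
Since $\|\dot v\|_2\le\|\dot\eta\|_2+K\delta$, it yields
\[
\|QF\|_2\le K\nu+K\delta\|Qr\|_2+K\delta\|\dot\eta\|_2.
\]
For small $\delta$, the second part of Lemma 3 absorbs the term with $Qr$. By Eq.~(\ref{IE}), the first part applies with $M=K\delta\nu$ and shows that $\|\dot\eta\|_2$ is finite. Absorbing once more gives $\|\dot\eta\|_2^2\le K\delta\nu$. Then Eq.~(\ref{IE}) gives
\[
\|u(T)\|^2\le K\delta(\epsilon+\delta^2).
\]
Take $\delta$ to be a large fixed multiple of $\epsilon$, and $\epsilon$ small. The right side is then below $\delta^2/4$, so $\|u\|$ never reaches $\delta$. This proves orbital stability and the bound on $\int\|\dot\rho\|^2dt$.

\emph{Step 4: the trapped norm converges.} Let $\chi(t)>0$ be the normalized ground state of $h(t)$, with eigenvalue $e(t)$, and put $\tilde L=h-e$. Then $\tilde L=L+O(\epsilon)$ and $\chi=\phi/\|\phi\|+O(\epsilon)$. We now decompose $\psi=z\chi+u$ with $u\perp\chi$, and set $w=\bar zu=O(\epsilon)$ and $p=|z|^2$. From $\tilde L\dot\chi=(\dot V+\dot e)\chi$ we obtain
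\begin{equation}
\dot p=2\langle\dot\chi,\re w\rangle=2\langle\dot V,\ \chi\,\tilde L^{-1}\re w\rangle. \label{pdot}
\end{equation}

Fix $t$ and let $w(s)=e^{-is\tilde L}w$. The frozen density is $p\chi^2+2\chi\,\re w(s)+|w(s)|^2/p$. The frequencies of $w(s)$ lie within $O(\epsilon)$ of $[\omega_-,\Omega]$, away from zero and from those of $\bar w(s)$. So there is a fixed Schwartz function $g_1$ with
\[
\chi_nw_n=g_1*\partial_s(2\chi_n\re w_n)=g_1*j_n^t-g_1'*|w_n|^2/p.
\]
Convolution with a Schwartz function is bounded in the norm $\|f\|_*^2=\int(1+s^2)^{-3}\|f(s)\|^2ds$. At $n=0,1$ we have $\chi_n\ge c$, and the last term is $O(\epsilon\|w_n\|_*)$ in this norm. Hence
\begin{equation}
\|w_0\|_*+\|w_1\|_*\le K\|j^t\|_*. \label{two}
\end{equation}

These two sites control the others. Let $Y_n^0(\omega)$ and $Y_n^1(\omega)$ be the polynomial solutions of $\tilde Ly=\omega y$ with $(y_0,y_1)=(1,0)$ and $(0,1)$. The recurrence gives
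\[
(\tilde L^{-1}w)_n=\sum_{i=0,1}\big(\tilde L^{-1}Y_n^i(\tilde L)w\big)_i.
\]
Define $\kappa>0$ by $2\cosh\kappa=2+|\mu|/C$. For large $|n|$ and small $\epsilon$, the recurrence is uniformly close to $y_{n+1}+y_{n-1}=(2\cosh\kappa-\omega/C)y_n$. For $\omega\in[\omega_-,\Omega]$ this coefficient lies in $[-2,\,2\cosh\kappa-\omega_-/C]$. So there are $\kappa'\in(0,\kappa)$ and an integer $m$ such that the $m$th power of the transfer matrix has norm below $e^{m\kappa'}$ on the whole interval. This bound survives small perturbations of the $m$ factors. Therefore $|Y_n^i|\le Ke^{\kappa'|n|}$ in a fixed complex neighborhood of the interval.

Multiply $Y_n^i(\omega)/\omega$ by a fixed smooth cutoff equal to one near $[\omega_-,\Omega]$. By Cauchy's estimates, the Fourier transform of the product is at most $Ke^{\kappa'|n|}(1+s^2)^{-3}$. With Eq.~(\ref{two}), this gives $|(\tilde L^{-1}w)_n|\le Ke^{\kappa'|n|}\|j^t\|_*$. Fix $\kappa''\in(\kappa',\kappa)$. For small $\epsilon$, the maximum principle gives $\chi_n\le Ke^{-\kappa''|n|}$. Equation (\ref{pdot}) now yields
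\[
|\dot p(t)|\le K\|\dot V(t)\|\,\|j^t\|_*.
\]
By Step 3 and Lemma 1, $\dot V\in L^2$ and $\int_0^\infty\|j^t(s)\|^2dt\le K(1+s^4)$. Both factors are thus square integrable in $t$, and $p$ has a limit $p_\infty$.

\emph{Step 5: the limit soliton.} Put $\theta(t)=\arg\psi_0(t)$. By Lemma 2 and Step 3, every pointwise limit $\phi'$ of $e^{-i\theta}\psi$ along $t_k\to\infty$ is a real stationary solution within $K\epsilon$ of $\phi$. Also $V(t_k)\to\phi'^2$ pointwise. By their uniform decay, the vectors $\chi(t_k)$ converge in $\ell^2$ along a subsequence to an eigenvector of $-C\Delta-\phi'^2$. This limit is not orthogonal to the eigenvector $\phi'$, and eigenvalues on the chain are simple. So it equals $\phi'/\|\phi'\|$, and $\|\phi'\|^2=p_\infty$. By (\ref{G}) and the implicit function theorem, only one real stationary solution near $\phi$ has this norm. All the limits therefore coincide. \eop

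\subsection{Breathers and moving solitons}

At short delays, the initial datum need not be close to a soliton.

\medskip\noindent\textbf{Theorem 3.} \emph{If $0<\tau(4C+P)\le1$, every solution of norm $P$, on a ring or on the chain, satisfies $\int_0^\infty\|\dot\rho\|^2dt<\infty$. In particular, no solution has a nonconstant periodic or almost periodic density. On the chain, two further statements hold.}

\emph{(i) Every sequence $t_k\to\infty$ has a subsequence along which}
\[
\psi_n(t_k)=\sum_{l=1}^Me^{i\theta_l}\phi^{(l)}_{n-n_k^l}+\varepsilon_n^{M,k},\qquad
\lim_{M\to\infty}\limsup_{k\to\infty}\ \sup_n|\varepsilon_n^{M,k}|=0.
\]
\emph{Here the $\phi^{(l)}$ are real solutions of Eq.~(\ref{stat}), possibly zero, with $\sum_l\|\phi^{(l)}\|^2\le P$. The centers of different nonzero terms satisfy $|n_k^l-n_k^{l'}|\to\infty$.}

\emph{(ii) If a lattice path $n(t)$ moves by unit steps and $\rho_{n(t)}(t)\ge b>0$ for all large $t$, then $n(t)=o(\sqrt t)$.}

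\smallskip\noindent\emph{Proof.} Rescale to $\tau=1$. Then $4C+P\le1$, and so $CP\le1/16$. We now take $Qf=f-g*f$ with
\[
g(s)=\frac{\sin2s}{\pi s}\Big(\frac{\sin(s/3)}{s/3}\Big)^3,\qquad
\int s^2|g|\,ds\le\frac{27}{\pi}\int\frac{\sin^2(s/3)}{s^2}\,ds=9.
\]
The transform $\hat g$ is the indicator of $[-2,2]$ convolved with three uniform probability densities on $[-\frac13,\frac13]$. So $q=1-\hat g$ is even and nondecreasing in $|\omega|$. It vanishes on $[-1,1]$, and $q(2)=\frac12$, $q(\frac73)=\frac56$, $q(3)=1$. On the intervals $[0,2]$, $[2,\frac73]$, $[\frac73,3]$ and $[3,\infty)$, the function $\sin\omega/\omega$ is at least $0.45$, $0.30$, $0$ and $-0.22$, respectively. Hence
\begin{equation}
\frac{\sin\omega}{\omega}\ge0.44-\frac23\,q(\omega)^2. \label{sinc}
\end{equation}

The spectrum of $h(t)$ lies in $[-P,4C]$, so all frequencies of $j^t(s)$ lie in $[-1,1]$, where $\hat g=1$. Thus $\int g(s)j^t(s)ds=j(t)$, that is,
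\[
Qj(t)=\int g(s)\,[j^t(s)-j(t+s)]\,ds.
\]
Let $j_T=j1_{[0,T]}$; constants below do not depend on $T$. The $L^2(0,T)$ norm of $\dot V(\cdot+s)$ is at most $\|j_T\|_2+K(1+|s|)^{1/2}$. Since $g=O(s^{-4})$, Lemma 1 and Minkowski's inequality give
\[
\|1_{[0,T]}Qj\|_2\le9\sqrt2\,CP\,\|j_T\|_2+K.
\]
Also $\|Qj_T-1_{[0,T]}Qj\|_2\le\sup\|j\|\int|g|\sqrt{2|s|}\,ds\le K$. Integrating Eq.~(\ref{balance}) and using Eq.~(\ref{sinc}), we find
\[
H(0)-H(T)\ge\frac1{2\pi}\int\frac{\sin\omega}{\omega}\|\hat j_T\|^2d\omega-K
\ge0.44\,\|j_T\|_2^2-\frac23\Big(\frac{9\sqrt2}{16}\|j_T\|_2+K\Big)^2-K.
\]
The left side is bounded, since $|H|\le4CP+P^2/2$. The coefficient of $\|j_T\|_2^2$ on the right is $0.44-27/64>0$. Hence $\|j_T\|_2$ is bounded in $T$.

For (i), start from $\varepsilon^{0,k}=\psi(t_k)$. Let $n_k^{M+1}$ be a site where $|\varepsilon^{M,k}|$ is largest. Pass to a subsequence along which $\varepsilon^{M,k}$, centered there, converges pointwise, and subtract the limit. If the limit is zero, the construction stops. Otherwise the new centers diverge from all earlier ones, because the remainder tends to zero near those. The new profile is then a limit of translates of $\psi(t_k)$ itself, and it is stationary by Lemma 2. Fatou's lemma bounds the total norm of the profiles by $P$. Their central amplitudes, which equal $\lim_k\sup_n|\varepsilon_n^{M,k}|$, therefore tend to zero. A diagonal subsequence gives (i).

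For (ii), fix an integer $m>2P/b$. At any time $t_1$, fewer than $m$ sites have $\rho_n\ge b/2$. If the path moves a distance $m$ during $[t_1,t_2]$, it visits a site whose density has risen by at least $b/2$. Then $\int_{t_1}^{t_2}\|j\|dt\ge b/2$. Hence $|n(t)|\le K+(2m/b)\int_0^t\|j\|dt'$, which is $o(\sqrt t)$ because $j\in L^2$. \eop

The kicked solitons in Figs.~8(a) and 8(b) of Ref.~\cite{MHM} have $C=0.8$, $P=1.22$, and $\tau=0.01$ or $0.1$. Both cases satisfy the hypothesis of Theorem 3. The apparently free motion at $\tau=0.01$ must therefore die out, as the motion at $\tau=0.1$ was seen to do.

\section{Conclusion}

On a ring, the spectra of the two Hermitian matrices $L^2\pm B$ determine the number of unstable modes of an unstaggered soliton at every delay. This gives the critical delay (\ref{tauc}), shows that a delay cannot stabilize an unstable inter-site soliton, and reveals the windows (\ref{W}) of restored stability. In the same windows, on-site solitons on the infinite chain are asymptotically stable under the full cubic dynamics. For $\tau(4C+P)\le1$, every solution on the chain relaxes toward stationary states.

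Some questions remain open. On the chain we have shown that the windows are sufficient for stability, but not that they are necessary. We expect the countable exceptional set in the Proposition to be empty. The constant in Theorem 3 has not been optimized, and we have not shown that its limiting profiles are independent of the subsequence.

\end{document}
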